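\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\title{\bf Nonlocal elastodynamics and the traction on a general crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

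\begin{abstract}
The vanishing horizon limit of the double well peridynamic model is studied for cracks of general shape. Under a weakened form of the crack structure hypothesis of Lipton and Jha, the limit is a weak solution of the elastic wave equation outside a growing closed crack, as they conjectured. For a crack on a Lipschitz surface where energy does not concentrate, zero traction is derived from the softening law itself. Some hypothesis is necessary: we construct exact equilibria of bounded energy whose limit has a sliding crack that transmits the whole applied load.
\end{abstract}
\noindent{\bf AMS Subject} 74R10, 74A70, 35L53

\section{Introduction}

The classical description of a running crack has two ingredients, the wave equation in the intact material and zero traction on the crack faces \cite{Freund}. Peridynamics \cite{Silling} postulates neither. The displacement $u$ obeys the single equation
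\[
\rho\ddot u(x,t)=\int_{|y-x|<\ep}f^\ep(y,x)\,dy+b(x,t),
\]
in which $f^\ep$ is the force in the bond joining $x$ to $y$, $\ep$ is the horizon and $b$ is the body force. A crack is a place where bonds have been stretched until their force is lost. It is a basic question whether the two classical ingredients reappear as $\ep\to0$.

For bond forces derived from a double well potential, Lipton \cite{L14,L16} proved that the limit has bounded Griffith energy and solves the wave equation away from the fracture. The crack faces were treated by Lipton and Jha \cite{LJ}. They consider a straight crack in a symmetrically loaded planar specimen. They assume that all bonds crossing the crack carry zero force and that the only softened bonds are those crossing the crack or a short extension of it. If the limiting tip position is continuous and strictly increasing, they show \cite[Theorem 3.4]{LJ} that the limit is a weak solution on the cracking domain in the sense of \cite{DL,DT19}. They indicate the extension to a fixed piecewise smooth path, and conjecture the result for closed countably rectifiable cracks of finite length. The later theorem of Lipton and Bhattacharya \cite{LB}, for a model with irreversible damage, again concerns a flat crack.

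The present paper contains three results.
\begin{itemize}
\item The conjecture holds under a crack structure hypothesis weaker than that of \cite{LJ}. The crack may be any increasing family of closed null sets, in any dimension, provided the nonlocal cracks fill it up to small capacity. In the plane the nonlocal cracks may instead be arbitrary sets with boundedly many components. The crack may stop and jump, and no symmetry or $L^\infty$ bound is needed (theorem \ref{t:closed}).
\item If softening is confined to bonds crossing a Lipschitz surface and energy does not concentrate there, then no bond need be assumed to fail. The traction vanishes wherever the limit displacement jumps (theorem \ref{t:open}).
\item The statement one would most like, that every limit of solutions of bounded energy is traction free on its crack, is false. It fails for uniformly bounded equilibria under a fixed normal traction, with a circle as the limit crack (theorem \ref{t:counter}).
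\end{itemize}
The last two results turn on the same bonds. A bond orthogonal to the displacement jump is not stretched by it. The bonds that survive in this way fill a wedge of angle $\sqrt\ep$ and carry stress of order $\ep^{-1/2}$, so their total force can be of order one. Across a Lipschitz surface these forces cancel, because the force law is odd. Across a comb of height $\ep$ and period $\ep^{3/2}$ they do not.

Several tools come from earlier work. The splitting of the strain into elastic and softened parts is from \cite{L16}, and the use of test fields along segments that avoid the crack is from \cite{LJ}. Compactness by chaining bonds and Korn inequalities for projected differences follow ideas of \cite{Gobbino,Mengesha}; see \cite{ADKT} for compactness in a much more general space. The planar case of theorem \ref{t:closed} uses the stability theorem for Sobolev spaces of \cite{CD,BV}.

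Section \ref{s:model} describes the model and section \ref{s:results} states the results. Section \ref{s:tools} collects estimates for the nonlocal strain. The three theorems are proved in sections \ref{s:closed}, \ref{s:open} and \ref{s:counter}. Section \ref{s:conclusions} records what is left open.

\section{Nonlocal elastodynamics}\label{s:model}

Let $D\subset\R^d$, $d\ge2$, be a bounded domain with $C^{1,1}$ boundary, for instance the notched specimen of \cite{LJ}. Displacements take values in $\R^d$, $\E w$ is the symmetric gradient of $w$, and $B_1$ is the unit ball. The horizon is always small, and constants $c,C$ do not depend on it.

The influence function $J\ge0$ is bounded and measurable, vanishes on $[1,\infty)$, and has a positive lower bound on $[0,1/2]$. The potential is $\Psi(r)=h(r^2)$, with $h$ smooth, concave and nondecreasing, $h(0)=0$, and $\gamma:=\Psi''(0)>0$. As in \cite{LJ}, $\Psi'(r)=0$ for $|r|\ge r^+$. Thus $\Psi'$ is odd and
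\begin{equation}\label{psi}
\begin{aligned}
&\Psi(r)\ge c\min\{r^2,1\}, &&|\Psi'(r)|\le C\min\{|r|,1\},\\
&|\Psi''(r)-\gamma|\le C\min\{r^2,1\}, &&|\Psi'(r)-\gamma r|\le Cr^2 .
\end{aligned}
\end{equation}

\subsection{Equation of motion}

A \emph{bond} is a pair $(x,\xi)\in D\times B_1$ with $y=x+\ep\xi\in D$. Functions of bonds are extended by zero to $D\times B_1$. We write $e=\xi/|\xi|$, $\lambda=\sqrt{\ep|\xi|}$, $J=J(|\xi|)$ and $dm=|B_1|^{-1}|\xi|J\,d\xi\,dx$. The elongation, strain and stress of a bond, and the potential energy, are
\[
\D w=(w(y)-w(x))\cdot e,\quad Sw=\frac{\D w}{\ep|\xi|},\quad \sigma^\ep(w)=\frac{\Psi'(\lambda Sw)}{\lambda},\quad
PD^\ep(w)=\frac1{\ep|B_1|}\iint J\,\Psi(\lambda Sw)\,d\xi\,dx .
\]
A stress $\tau$ that is unchanged by reversing the bond generates a force $\F[\tau]$:
\begin{equation}\label{parts}
\F[\tau](x)=\frac{2}{\ep|B_1|}\int_{B_1}J\,\tau\,e\,d\xi,\qquad \int_D\F[\tau]\cdot w\,dx=-\int\tau\,Sw\,dm .
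\end{equation}
In this notation the evolution equation of \cite{LJ} is
\begin{equation}\label{motion}
\rho\ddot u^\ep=\F[\sigma^\ep(u^\ep)]+b^\ep .
\end{equation}
Its right side is Lipschitz in $u^\ep\in L^2(D)$. For $b^\ep\in C([0,T];L^2)$ the initial value problem therefore has a unique solution in $C^2([0,T];L^2)$. The elasticity tensor is defined on symmetric matrices by
\[
\mathbb CE:E'=\frac{\gamma}{|B_1|}\int_{B_1}|\xi|J\,(Ee\cdot e)(E'e\cdot e)\,d\xi=2\mu E:E'+\mu\operatorname{tr}E\operatorname{tr}E',\qquad \mu=\frac{\gamma}{d+2}\int_0^1r^dJ(r)\,dr .
\]

We consider solutions $u^n$ with horizons $\ep=\ep_n\to0$, stresses $\sigma^n$ and loads $b^n$. We always assume the usual energy bound
\begin{equation}\label{bound}
\sup_n\sup_{0\le t\le T}\big(\|u^n(t)\|_{L^2}+\|\dot u^n(t)\|_{L^2}+PD^{\ep_n}(u^n(t))\big)<\infty .
\end{equation}
By the energy identity it follows from the same bound at $t=0$ if $b^n$ is bounded in $L^1(0,T;L^2)$. The same is true if $u^n$ is uniformly bounded, as in \cite{LJ}, and $b^n,\dot b^n$ are bounded in $L^\infty(0,T;L^1)$.

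To allow for tractions, fix a possibly empty Lipschitz open set $U\subset D$ and put $H_U=\{w\in L^2(D):w|_U\in H^1(U)\}$. We always assume that $b^n\rightharpoonup b$ in $L^2(0,T;H_U')$ and that cracks do not meet $U$. The boundary layer forces of \cite{LJ} are of this kind. There $U$ consists of two strips along the loaded edges, and $\langle b,w\rangle=\int_{\partial D}g\cdot w$.

\subsection{Softening zone and cut bonds}

Let $r^c>0$ be the value at which $\Psi'$ begins to decrease. The \emph{softening zone} $SZ$ of a field $w$ is the set of bonds with $\lambda|Sw|\ge r^c$. By \eqref{psi},
\begin{equation}\label{energy}
\int|\sigma^\ep(w)|^2dm+\int_{SZ^c}|Sw|^2dm+\frac1\ep\iint_{SZ}J\,d\xi\,dx\le C\,PD^\ep(w).
\end{equation}
We write $SZ^n(t)$ for the softening zone of $u^n(t)$.

A \emph{growing crack} is an increasing family $\{\Gamma_t\}_{0\le t\le T}$ of nonempty compact subsets of $\overline D\setminus U$ of Lebesgue measure zero. Given a growing crack $\Gamma^n_t$, a bond is \emph{cut} at time $t$ if the segment $[x,y]$ meets $\Gamma_t^n$. The net force of the cut bonds is
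\[
F^n(t)=\F[\sigma^n(t)\one_{\rm cut}].
\]

\section{Convergence to elastodynamics outside the crack}\label{s:results}

\begin{lemma}\label{l:compact}
Along a subsequence, $u^n\to u^0$ in $C([0,T];L^p(D))$ for all $1\le p<2$, and $\dot u^n\rightharpoonup\dot u^0$ in $L^2(0,T;L^2(D))$. If $u^n$ is uniformly bounded one can take $p=2$.
\end{lemma}

We work with this subsequence. For a growing crack $\Gamma_t$ let
\[
W_t=H^1(D\setminus\Gamma_t),\qquad V_t=\{v\in L^2(D):\ \E v\in L^2(D\setminus\Gamma_t)\}.
\]
Let $\mathcal V$ consist of the $v\in L^2(0,T;V_T)\cap H^1(0,T;L^2(D))$ with $v(t)\in V_t$ for a.e.\ $t$. Define $\mathcal W$ in the same way from $W_t$.

\begin{definition}\label{d:weak}
The field $u^0$ is a weak solution of the wave equation on $D\setminus\Gamma_t$ if $u^0\in\mathcal V$ and
\begin{equation}\label{weak}
\Lambda(\varphi):=\int_0^T\Big(\int_D\big(\mathbb C\E u^0:\E\varphi-\rho\,\dot u^0\cdot\dot\varphi\big)\,dx-\langle b,\varphi\rangle\Big)dt=0
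\end{equation}
for all $\varphi\in\mathcal W$ with $\varphi(0)=\varphi(T)=0$.
\end{definition}

Test fields may jump on the crack, so \eqref{weak} contains the zero traction condition. When Korn's inequality holds on the cracked domains, as it does for a straight crack, we have $\mathcal V=\mathcal W$ and this is the definition used in \cite{LJ}. For rough cracks Korn's inequality can fail, and $V_t$ is the space of finite energy fields.

\begin{hypothesis}[Crack structure]\label{hyp}
There are growing cracks $\Gamma^n_t$ and $\Gamma_t$, with $\Gamma_t^n\to\Gamma_t$ in the Hausdorff metric for every $t$, such that:
\begin{itemize}
\item[(i)] for some $\delta_n\to0$ and a.e.\ $t$, $\ \int_{SZ^n(t)\cap\{\dist(x,\Gamma^n_t)>\delta_n\}}|Su^n(t)|\,dm\to0$;
\item[(ii)] $F^n\to0$ in $L^1((0,T)\times D)$.
\end{itemize}
\end{hypothesis}

Under the hypothesis of \cite{LJ} the quantities in (i) and (ii) are identically zero. Here bonds may soften away from the crack, and cut bonds may carry force. Below, $\operatorname{cap}$ is the $H^1(\R^d)$ capacity.

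\begin{theorem}\label{t:closed}
Assume hypothesis \ref{hyp} and one of the following:
\begin{itemize}
\item[(a)] $\operatorname{cap}(\Gamma_s\setminus\Gamma^n_t)\to0$ whenever $s<t$;
\item[(b)] $d=2$ and the number of connected components of $\Gamma^n_t$ is bounded.
\end{itemize}
Then $u^0$ is a weak solution of the wave equation on $D\setminus\Gamma_t$. Suppose in addition that $F^n\to0$ in $L^2$ and that, whenever $s<t$, $\Gamma_s\subset\Gamma^n_t$ for large $n$. Then \eqref{weak} holds for all $\varphi\in\mathcal V$ with $\varphi(0)=\varphi(T)=0$.
\end{theorem}

Case (a) covers every growing closed countably rectifiable crack of finite measure, including cracks with infinitely many components. The role of (a) and (b) is to exclude the Neumann sieve \cite{Murat}. In case (b) the crack path need not be known in advance.

\begin{corollary}\label{c:plane}
Let $d=2$. Let $\Gamma^n_t$ be growing cracks with at most $k$ components and length at most $L$ that satisfy {\rm(i)} and {\rm(ii)}. Along a subsequence, $\Gamma^n_t$ converges to a growing closed countably rectifiable crack $\Gamma_t$ of length at most $L$, and $u^0$ is a weak solution of the wave equation on $D\setminus\Gamma_t$.
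\end{corollary}

For the straight crack this removes the continuity and strict monotonicity of the tip position required in \cite[Theorem 3.4]{LJ}.

Condition (ii), like the hypothesis of \cite{LJ}, assumes that the cut bonds have stopped pulling. The next theorem makes no assumption on their force. Let $D\setminus\Sigma=D^+\cup D^-$, where $D^\pm$ are disjoint Lipschitz domains and $\Sigma=D\cap\partial D^+=D\cap\partial D^-$ does not meet $U$. Let $\Sigma_\delta$ be the $\delta$-neighborhood of $\Sigma$ in $\R^d$ and let $[v]$ be the jump of $v$ across $\Sigma$. Let $\I$ be the set of bonds with both ends in $D^+$ or both ends in $D^-$.

\begin{theorem}\label{t:open}
Suppose that $\sup_{n,t}\int_\I|Su^n(t)|^2dm<\infty$, as is the case if no bond of $\I$ softens. Suppose also that
\begin{equation}\label{noconc}
\lim_{\delta\to0}\limsup_{n\to\infty}\int_0^T\Big(\int_{D\cap\Sigma_\delta}|\dot u^n|^2dx+\int_{\I\cap\{x\in\Sigma_\delta\}}|Su^n|^2dm\Big)dt=0 .
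\end{equation}
Then $u^0\in H^1((0,T)\times(D\setminus\Sigma))$. Moreover \eqref{weak} holds for every $\varphi$ in this space such that $\varphi(0)=\varphi(T)=0$ and $|[\varphi]|\le C_0|[u^0]|$ a.e.\ on $(0,T)\times\Sigma$ for some constant $C_0$.
\end{theorem}

Here the crack is simply the part of $\Sigma$ on which $u^0$ jumps. It may open, slide or heal.

For the last result let $D=\{1/2<|x|<2\}\subset\R^2$ and $x^\perp=(-x_2,x_1)$. Let $\nu(x)$ be the outward normal at the point of $\partial D$ nearest to $x$. A constant normal traction $g$ is applied, as in \cite{LJ}, through the layer
\begin{equation}\label{load}
b^\ep=\ep^{-1}g\,\nu\,\one_{\{\dist(x,\partial D)<\ep\}} .
\end{equation}
Put $\kappa=g/(4\mu)$, so that $\mathbb C(\kappa I)=gI$.

\begin{theorem}\label{t:counter}
For all $J$ and $\Psi$ as in section \ref{s:model} there is $c_*>0$ with the following property. Let $g\ne0$, $\omega_0>0$ and $|g|\omega_0<c_*$. For every small $\ep$, equation \eqref{motion} with the load \eqref{load} has a time independent solution $u^\ep$ such that $\|u^\ep\|_{L^\infty}+PD^\ep(u^\ep)\le C$ and
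\[
u^\ep\to u^0=\kappa x+\omega_0\,x^\perp\one_{\{|x|<1\}}\quad\text{in }L^2(D).
\]
There is a set $A=A_\ep$, which differs from $D\cap\{|x|<1\}$ only within distance $\ep/64$ of the unit circle, such that
\begin{equation}\label{strong}
\int_\I|Su^\ep-\kappa|^2dm\le C\ep ,
\end{equation}
where $\I$ is the set of bonds with both ends in $A$ or both ends outside $A$. The limit $u^0$ is not a weak solution of the wave equation on $D\setminus\Gamma_t$ for any growing crack $\Gamma_t$.
\end{theorem}

The limit jumps along the whole unit circle, yet its stress is $gI$ everywhere. If $\Gamma^n_t$ is taken to be this circle, then (i), (a) and (b) hold and $F^n$ is bounded in $L^1$. So (ii) cannot be dropped, or weakened to boundedness. By \eqref{strong}, theorem \ref{t:open} also becomes false if $D^\pm$ are replaced by sets that differ from them only within one horizon of $\Sigma$.

\section{Estimates for the nonlocal strain}\label{s:tools}

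\begin{proof}[Proof of lemma \ref{l:compact}]
Let $v=u^n(t)$. By \eqref{bound} and \eqref{energy}, $\iint J\min\{1,|\D v|\}\,d\xi\,dx\le C\ep$. Let $\delta=k\ep$ with $k\in\mathbb N$, let $D_\delta=\{x\in D:\dist(x,\partial D)>\delta\}$, and put $a=|(v(x+\delta\xi)-v(x))\cdot e|$. Adding $k$ collinear bonds gives $\int_{D_\delta}\int J\min\{1,a\}\le C\delta$. Cauchy's inequality on $\{a>1\}$ and the $L^2$ bound then give $\int_{D_\delta}\int Ja\le C\sqrt\delta$.

Normalize $K(\xi)=cJ\,e\otimes e$ so that $\int K=I$. We obtain
\[
\Big\|v-\int K(\xi)\,v(\cdot+\delta\xi)\,d\xi\Big\|_{L^1(D_\delta)}\le C\sqrt\delta,\qquad \|v\|_{L^1(D\setminus D_\delta)}\le C\sqrt\delta .
\]
For $\delta\in[\delta_0,2\delta_0]$ these convolutions form a precompact set in $L^1$. Since $\delta_0$ is arbitrary, $\{u^n(t)\}$ is precompact in $L^1(D)$. The lemma follows from \eqref{bound}, the Arzel\`a--Ascoli theorem and interpolation.
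\end{proof}

\begin{lemma}\label{l:stress}
Let $\Gamma$ be a closed null set, $v_n\rightharpoonup v$ in $L^2(D)$ and $PD^{\ep_n}(v_n)\le C_1$. Suppose that $\int_{SZ\cap\{x\in K\}}|Sv_n|\,dm\to0$ for each compact $K\subset D\setminus\Gamma$. Then $\|\E v\|^2_{L^2(D\setminus\Gamma)}\le CC_1$ and $\sigma^{\ep_n}(v_n)\rightharpoonup\gamma\,\E v\,e\cdot e$ in $L^2(m)$.
\end{lemma}
\begin{proof}
By \eqref{energy} the stresses are bounded in $L^2(m)$; let $\bar\sigma$ be a weak cluster point. Their $L^1$ norm on $SZ$ is $O(\sqrt\ep)$. Off $SZ$ we have $|\sigma^\ep(v_n)-\gamma Sv_n|\le C\sqrt\ep\,|Sv_n|^2$. Hence $\sigma^\ep(v_n)-\gamma Sv_n\to0$ in $L^1(m)$ over $\{x\in K\}$. For $\phi\in C_c^\infty(D\setminus\Gamma)$ and bounded $\chi(\xi)$,
\[
\int Sv_n\,\phi\chi\,dm=\int (v_n\cdot e)\,\frac{\phi(x-\ep\xi)-\phi(x)}{\ep|\xi|}\,\chi\,dm\to-\int(v\cdot e)(\nabla\phi\cdot e)\,\chi\,dm .
\]
The choices $\chi=e_ie_j$ show that $\mathbb C\E v\in L^2(D\setminus\Gamma)$, with the stated bound. General $\chi$ then give $\bar\sigma=\gamma\E v\,e\cdot e$.
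\end{proof}

We next record how test fields are handled. For a matrix field $E\in L^2(\R^d)$ put $\mathcal A_\ep E=\int_0^1E(x+s\ep\xi)e\cdot e\,ds$. Suppose $w\in L^2$ and $\E w\in L^2$ on an open set. Then $w$ is locally $H^1$ there by Korn's inequality, and so
\begin{equation}\label{slice}
Sw=\mathcal A_\ep\E w\quad\text{for a.e.\ bond whose segment lies in that set.}
\end{equation}
Jensen's inequality gives $\|\mathcal A_\ep E\|_{L^2(m)}\le C\|E\|_{L^2}$. By continuity of translations,
\begin{equation}\label{average}
E_n\to E\ \text{in }L^2,\quad \chi_n\to\chi\ \text{boundedly a.e.}\quad\Longrightarrow\quad \chi_n\mathcal A_{\ep_n}E_n\to\chi\,Ee\cdot e\ \text{ in }L^2(m).
\end{equation}

\begin{lemma}\label{l:exit}
If $\mathcal B$ is a set of bonds whose segments leave $D$, then $\|\F[\sigma^\ep(w)\one_{\mathcal B}]\|_{L^2(D)}\le C\sqrt\ep$.
\end{lemma}
\begin{proof}
The signed distance $\varrho$ to $\partial D$, positive in $D$, is $C^{1,1}$ near $\partial D$. Along such a segment it has a nonpositive interior minimum. Hence $\varrho(x)\le C\ep^2$ and $|\nabla\varrho(x)\cdot e|\le C\ep$. Since $|\sigma^\ep|\le C/\lambda$, the force is at most $C\ep^{-1/2}$, and it is supported on a set of measure $C\ep^2$.
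\end{proof}

The last lemma replaces a field by a Sobolev field at the scale of the horizon. For $P\subset D$ and a set $G$, let $\N_P(w;G)$ be the integral of $|Sw|^2dm$ over the bonds with both ends in $P$ and $x\in G$. Let $G'$ be the $\ep$-neighborhood of $G$.

\begin{lemma}\label{l:korn}
Let $P\subset\Omega\subset D$ with $\Omega$ open. Suppose that $P\cap B(x,\ep/16)$ contains a ball of radius $c_0\ep$ for each $x\in\Omega$. There is a linear map $\Pi:L^2(P)\to H^1(\Omega)$ such that, for every measurable $G$,
\[
\|\E\Pi w\|^2_{L^2(\Omega\cap G)}+\ep^{-2}\|w-\Pi w\|^2_{L^2(P\cap G)}\le C\N_P(w;G'),\qquad \|\Pi w\|_{L^2(\Omega\cap G)}\le C\|w\|_{L^2(P\cap G')} .
\]
For $s\le1/4$, the bonds with $|\xi|<s$ contribute at most $Cs\,\N_P(w;\Omega)$ to $\N_P(w;\Omega)$. The constants depend only on $c_0$, $d$ and $J$.
\end{lemma}
\begin{proof}
First let $B_1\subset E\subset B(0,R)$, and let $w$ be orthogonal in $L^2(B_1)$ to rigid motions. Write $\langle\cdot\rangle$ for the mean over $y\in B_1$. Then $\langle w\rangle=0$ and $M=\langle w\otimes y\rangle$ is symmetric. With $c=\langle y_1^2\rangle$ and $a=\langle(w\cdot y)y\rangle$,
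\[
q(x):=\big\langle\,[(w(x)-w(y))\cdot(x-y)]\,y\,\big\rangle=-c\,w(x)-Mx+a .
\]
It follows that $\langle q\rangle=a$ and $\langle q\otimes y\rangle=-2cM$. Therefore $\|w\|_{L^2(E)}\le C_R\|q\|_{L^2(E)}$.

Now take a maximal $\ep/16$-separated set $\{x_i\}\subset\Omega$. Choose balls $\beta_i\subset P\cap B(x_i,\ep/16)$ of radius $c_0\ep$, and put $E_i=P\cap B(x_i,3\ep/8)$. Let $r_i$ be the $L^2(\beta_i)$ projection of $w$ onto rigid motions. Points of $E_i$ and $\beta_i$ are less than $\ep/2$ apart, so the scaled form of the last estimate gives
\begin{equation}\label{local}
\|w-r_i\|^2_{L^2(E_i)}\le C\ep^2\N_P(w;E_i).
\end{equation}
Let $\psi_i$ be a partition of unity on $\Omega$, supported in $B(x_i,\ep/8)$, with $|\nabla\psi_i|\le C/\ep$. Put $\Pi w=\sum\psi_ir_i$.

If $|x_i-x_j|<\ep/4$ then $\beta_j\subset E_i\cap E_j$. So \eqref{local} bounds the affine map $r_i-r_j$ on $\beta_j$, and hence on $B(x_j,\ep/8)$. We have $w-\Pi w=\sum\psi_i(w-r_i)$, and $\E\Pi w$ is the symmetric part of $\sum_i(r_i-r_j)\otimes\nabla\psi_i$. Also $\|r_i\|_{L^2(B(x_i,\ep/8))}\le C\|w\|_{L^2(\beta_i)}$. Summing, with bounded overlap, gives the two inequalities.

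Finally, a bond of $P$ with $|\xi|<s$ has both ends in some $E_i$, and there $|\D w|\le|w-r_i|(x)+|w-r_i|(y)$. Since $\int_{|\xi|<s}|\xi|^{-1}d\xi\le Cs$, the last claim follows from \eqref{local}.
\end{proof}

\section{Weak solution of the wave equation outside a closed crack}\label{s:closed}

\begin{proof}[Proof of theorem \ref{t:closed}]
A compact subset of $D\setminus\Gamma_t$ stays at a positive distance from $\Gamma^n_t$ for large $n$. By (i) and lemma \ref{l:stress} we have $u^0\in\mathcal V$ and
\begin{equation}\label{stresslim}
\sigma^n(t)\rightharpoonup\gamma\,\E u^0(t)e\cdot e\quad\text{in }L^2(m)\text{ for a.e.\ }t,
\end{equation}
with norms bounded uniformly in $t$.

\emph{Approximation of a test field.} Fix $s<t_0<T$ and a bounded $w\in W_s$. We claim that there are uniformly bounded $w_n\in H^1(D\setminus\Gamma^n_{t_0})$ with $w_n\to w$ and $\nabla w_n\to\nabla w$ in $L^2(D)$.

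In case (a) choose $0\le\zeta_n\le1$ equal to one near $\Gamma_s\setminus\Gamma^n_{t_0}$, with $\|\zeta_n\|_{H^1}\to0$. Put $w_n=(1-\zeta_n)w$.

In case (b) we use the following theorem of Bucur and Varchon \cite{BV}; see also \cite[Theorem 4.2]{DEP}. Let $\Omega_n,\Omega$ be open subsets of a disk in the plane, with $|\Omega_n|\to|\Omega|$. Suppose that the complements of $\Omega_n$ in the closed disk have boundedly many components and converge to the complement of $\Omega$ in the Hausdorff metric. Then for each $w\in H^1(\Omega)$ there are $w_n\in H^1(\Omega_n)$ such that $w_n$ and $\nabla w_n$, extended by zero, converge in $L^2$ to $w$ and $\nabla w$. We apply this to $\Omega_n=D\setminus\Gamma^n_s$ and truncate each component of $w_n$ at the level $\|w\|_\infty+1$. This proves the claim.

\emph{Passage to the limit.} Let $\psi\in C_c^\infty(t_0,T)$, and let $\chi_n(t)$ be the indicator of the bonds whose segments lie in $D\setminus\Gamma^n_t$. Every other bond is cut or leaves $D$. Multiply \eqref{motion} by $\psi w_n$ and use \eqref{parts}, \eqref{slice} and lemma \ref{l:exit}. This gives
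\[
\int_0^T\Big(\psi\int\sigma^n\chi_n\mathcal A_\ep\E w_n\,dm-\rho\dot\psi\int_D\dot u^n\cdot w_n\,dx-\psi\langle b^n,w_n\rangle\Big)dt=\int_0^T\psi\int_DF^n\cdot w_n\,dx\,dt+O(\sqrt\ep).
\]
The right side tends to zero by (ii). For each $t$ we have $\chi_n(t)\to1$ a.e., since $\Gamma_t$ is a closed null set. By \eqref{stresslim}, \eqref{average} and dominated convergence in $t$, the first term tends to $\int\psi\int_D\mathbb C\E u^0:\E w$. The other two terms converge because $w_n\to w$ in $H_U$. Hence $\Lambda(\psi w)=0$.

By truncation this holds for all $w\in W_s$, and since $t_0$ is arbitrary it holds for all $\psi\in C_c^\infty(s,T)$. Under the additional assumptions of the theorem the same computation applies to every $w\in V_s$, with $w_n=w$.

\emph{General test fields.} Let $\varphi\in\mathcal W$ with $\varphi(0)=\varphi(T)=0$. The functional $\Lambda$ is continuous, so after a cutoff in time we may suppose that $\varphi$ vanishes near $T$. Let $\theta_k\in C_c^\infty(0,1/k)$ be mollifiers, and put $\varphi_k(t)=\int_0^T\theta_k(t-s)\varphi(s)\,ds$. For large $k$ and a.e.\ $s$ we have shown that $\Lambda(\theta_k(\cdot-s)\varphi(s))=0$. Integration in $s$ gives $\Lambda(\varphi_k)=0$, and $\varphi_k\to\varphi$ in $\mathcal W$. The argument for $\mathcal V$ is the same.
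\end{proof}

\begin{proof}[Proof of corollary \ref{c:plane}]
Apply Helly's theorem to the monotone functions $t\mapsto\dist(x,\Gamma^n_t)$, for $x$ in a countable dense set. Along a subsequence, $\Gamma^n_t$ converges in the Hausdorff metric for every $t$ to an increasing family $\Gamma_t$. By Go\l\k{a}b's theorem, length is lower semicontinuous under Hausdorff convergence of compact sets with at most $k$ components \cite{DT02}. So $\Gamma_t$ has length at most $L$ and at most $k$ components. A continuum of finite length is countably rectifiable \cite{Falconer}. Now use case (b) of theorem \ref{t:closed}.
\end{proof}

\section{Zero traction where the displacement jumps}\label{s:open}

This section proves theorem \ref{t:open}. On $SZ^n$ we have $|Su^n|\le\sqrt\ep\,|Su^n|^2/r^c$, so lemma \ref{l:stress} applies with $\Gamma=\overline\Sigma$. Thus \eqref{stresslim} holds, and by Korn's inequality $u^0\in H^1((0,T)\times D^\pm)$.

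We first construct strongly convergent Sobolev fields that describe $u^n$ near $\Sigma$. Apply lemma \ref{l:korn} with $P=\Omega=D^\pm$ and put $v_n^\pm=\Pi u^n$. Then $v_n^\pm-u^n\to0$ in $L^2$, and $v_n^\pm$ is bounded in $H^1((0,T)\times D^\pm)$. Hence $v_n^\pm\to u^0$ in $L^2$. Let $\zeta_\delta$ be a Lipschitz cutoff equal to one on $\Sigma_\delta$ and to zero outside $\Sigma_{2\delta}$. Korn's inequality, lemma \ref{l:korn} and \eqref{noconc} give
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\|\zeta_\delta(v_n^\pm-u^0)\|_{H^1((0,T)\times D^\pm)}=0 .
\]
Choose $\delta_n\to0$ so slowly that $\delta_n/\ep_n\to\infty$ and these norms tend to zero for $\delta=\delta_n$. Let $\mathcal P^\pm$ be extension operators from $D^\pm$ to $\R^d$ that are bounded on $L^2$ and on $H^1$. Put
\[
z_n^\pm=\mathcal P^\pm\big(u^0+\zeta_{\delta_n}(v_n^\pm-u^0)\big),\qquad z_n=z_n^+-z_n^-,\qquad z=\mathcal P^+u^0-\mathcal P^-u^0 .
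\]
Then $z_n^\pm\to\mathcal P^\pm u^0$ strongly in $H^1((0,T)\times\R^d)$, and the trace of $z$ on $\Sigma$ is $[u^0]$. For each fixed $R$ and large $n$ we have $z_n^\pm=v_n^\pm$ on $D^\pm\cap\Sigma_{R\ep}$. So lemma \ref{l:korn} and \eqref{noconc} yield
\begin{equation}\label{layer}
\int_0^T\Big(\ep^{-2}\|u^n-z_n^\pm\|^2_{L^2(D^\pm\cap\Sigma_{R\ep})}+\|\nabla z_n^\pm\|^2_{L^2(\Sigma_{R\ep})}\Big)dt\to0 .
\end{equation}

Let $G^n=\F[\sigma^n\one_{\I^c}]$ be the net force of the bonds joining $D^+$ to $D^-$. The following cancellation is the main step.

\begin{lemma}\label{l:cancel}
For every $\delta>0$, $\ \int_0^T\int_{D^+\cap\{|z_n|\ge\delta\}}|G^n|\,dx\,dt\to0$.
\end{lemma}
\begin{proof}
Constants may depend on $\delta$. Tile $\R^d$ by cubes $Q$ of side $\ep$, and keep those containing a point of $D^+$ that is bonded to $D^-$. There are $O(\ep^{1-d})$ of them, and the tripled cubes $3Q$ lie in $\Sigma_{R\ep}$ for a fixed $R$.

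For each $Q$ and $t$ let $a^\pm$ be the mean of $z_n^\pm$ over $3Q$. Put $a=a^+-a^-$, and let $p=|u^n-a^\pm|$ on $3Q\cap D^\pm$ and $p=0$ outside $D$. Poincar\'e's inequality and \eqref{layer}, followed by Cauchy's inequality, give
\begin{equation}\label{p}
\int_0^T\sum_Q\int_{3Q}\big(p^2+|z_n-a|^2\big)=o(\ep^2),\qquad \int_0^T\sum_Q\int_{3Q}p=o(\ep^{3/2}).
\end{equation}
We always have $|G^n|\le C\ep^{-3/2}$. By Chebyshev's inequality, the cubes with $|a|<\delta/2$ contribute $o(\sqrt\ep)$.

Now let $|a|\ge\delta/2$, $x\in Q\cap D^+$ and $y\in D^-$. With $\bar p=\max\{p(x),p(y)\}$ we have $|\D u^n+a\cdot e|\le2\bar p$. Compare $\sigma^n=\Psi'(\D u^n/\lambda)/\lambda$ with $\sigma_0=-\Psi'(a\cdot e/\lambda)/\lambda$:
\[
|\sigma^n-\sigma_0|\le C\lambda^{-1}\min\{1,\bar p/\lambda\}\,\one_{\{|a\cdot e|\le r^+\lambda+2\bar p\}} .
\]
Fix $|\xi|$ and the end of the bond at which the maximum $\bar p$ is attained. The directions allowed by the indicator have measure at most $C(\lambda+\bar p)$, and $\min\{1,\bar p/\lambda\}(\lambda+\bar p)\le2\bar p$. Integrating over these bonds gives
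\[
\frac1\ep\iint|\sigma^n-\sigma_0|\,d\xi\,dx\le C\ep^{-3/2}\int_{3Q}p .
\]
By \eqref{p}, the total contribution of $\sigma^n-\sigma_0$ tends to zero.

It remains to estimate the force of $\sigma_0$. Let $\xi^*$ and $e^*$ be the reflections of $\xi$ and $e$ in the hyperplane orthogonal to $a$. Since $\Psi'$ is odd, $\sigma_0(\xi^*)=-\sigma_0(\xi)$. Therefore
\[
2\int J\sigma_0\,e\,\one_{D^-}(x+\ep\xi)\,d\xi=\int J\sigma_0\,\big(e\,\one_{D^-}(x+\ep\xi)-e^*\one_{D^-}(x+\ep\xi^*)\big)\,d\xi .
\]
We have $\int|\sigma_0|\,d\xi\le C$, and $|e-e^*|\le C\sqrt\ep$ on the support of $\sigma_0$. For fixed $\xi$, the two indicators differ on a set of $x\in Q$ of measure at most
\[
\ep|\xi-\xi^*|\,\mathcal H^{d-1}(\partial D^-\cap3Q)\le C\ep^{d+1/2}.
\]
So the force of $\sigma_0$ has norm at most $C\ep^{d-1/2}$ in $L^1(Q)$. The sum over the cubes is $O(\sqrt\ep)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:open}]
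All test fields below vanish at $t=0$ and $t=T$. First let $\varphi\in H^1((0,T)\times D)$, and extend it to $\R^d$. Then \eqref{slice} holds on all bonds, and \eqref{average} and \eqref{stresslim} give $\Lambda(\varphi)=0$. Thus $\Lambda(\varphi)$ depends only on $[\varphi]$.

For $\varphi$ as in the theorem it therefore suffices to consider $\phi\one_{D^+}$, where $\phi=\mathcal P^+\varphi-\mathcal P^-\varphi$. Apply the map $s\mapsto\sgn(s)\min\{(|s|-1/k)_+,k\}$ to each component of $\phi$. The results converge to $\phi$ in $H^1$ as $k\to\infty$. So we may assume that $\phi$ is bounded and that, for some $\delta>0$, its trace vanishes wherever $|[u^0]|\le2\delta$.

Let $\Phi$ be smooth, equal to zero for $|z|\le\delta$ and to one for $|z|\ge2\delta$. Then $\phi\,\Phi(z)$ has the same trace on $\Sigma$ as $\phi$, and $\phi_n=\phi\,\Phi(z_n)$ converges to it strongly in $H^1((0,T)\times\R^d)$. Multiply \eqref{motion} by $\phi_n\one_{D^+}$. The bonds within $D^-$ contribute nothing. The bonds within $D^+$ pass to the limit by \eqref{slice}, \eqref{average} and \eqref{stresslim}. The remaining bonds contribute $\int_0^T\int_{D^+}G^n\cdot\phi_n$, which tends to zero by lemma \ref{l:cancel}. Hence $\Lambda(\varphi)=\Lambda(\phi\,\Phi(z)\one_{D^+})=0$.
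\end{proof}

\section{Equilibria whose limit crack carries traction}\label{s:counter}

This section proves theorem \ref{t:counter} by a Lyapunov--Schmidt reduction to two scalar equations.

\subsection{The comb and the linear problem}

Let $\ell=1/64$. A period $L>0$ and a tilt $\beta\in\R$, both independent of $\ep$, will be chosen in \eqref{choice}. Let $N=\lceil2\pi/(L\ep^{3/2})\rceil$ and $L_\ep=2\pi/(N\ep^{3/2})$, so that $L_\ep\to L$. In polar coordinates $(r,\theta)$ put $Z=(r-1)/\ep$ and $Y=\ep^{-3/2}\theta-\beta Z$, and define
\[
A=\{x\in D:Z\le-\ell\}\cup\{x:\ |Z|<\ell,\ Y\in[0,L_\ep/2)+L_\ep\mathbb Z\}.
\]
We call $A$ and $D\setminus A$ the \emph{phases}. As in the theorem, $\I$ is the set of bonds within one phase. The others are \emph{cross bonds}. Put $\N(w)=\int_\I|Sw|^2dm$. Then $\N(w)\le C\ep^{-2}\|w\|^2_{L^2}$.

All fields and stresses in this section are equivariant under rotation by $2\pi/N$, an angle much smaller than $\ep$. For $1/2\le r_0\le2$ define the rings
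\[
\Rg(r_0)=\{x\in D:|r-r_0|<4\ep\},\qquad \Rg_*=\{|r-1|<9\ep\}.
\]
Each $\Rg(r_0)$ lies either in one phase or in $\Rg_*$.

For each phase $P$, project $w$ in $L^2(P\cap\Rg_*)$ onto the span of $x$ and $x^\perp$. Let $X$ be the space of equivariant $w\in L^2(D)$ for which the two coefficients of $x$ agree and the two coefficients of $x^\perp$ vanish. The equivariant fields are spanned by $X$ together with $x^\perp$, $x\one_A$ and $x^\perp\one_A$.

\begin{lemma}\label{l:ring}
Let $w\in X$. Then $\|w\|_{L^2}\le C\N(w)^{1/2}$. For each of the rings $\Rg$ above there is a field $w_\Rg=\alpha_1x+\alpha_2x^\perp$ with
\[
|\alpha_1|+|\alpha_2|+\ep^{-1}\|w-w_\Rg\|_{L^2(\Rg)}\le C\N(w)^{1/2}.
\]
\end{lemma}
\begin{proof}
Normalize $\N(w)\le1$. Apply lemma \ref{l:korn} to each phase $P$, taking $\Omega=D\cap\{Z<\ell\}$ for $A$ and $\Omega=D\cap\{Z>-\ell\}$ for $D\setminus A$. The required balls are found outside the comb. Let $v$ be the average of $\Pi w$ over the $N$ rotations. It is equivariant and satisfies the same global estimates.

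Korn's inequality holds uniformly on these annuli, and an equivariant rigid motion is a multiple of $x^\perp$. Hence $v=\alpha_0x^\perp+a_1x+a_2x^\perp$, where $\alpha_0$ is a constant, the functions $a_j$ have period $2\pi/N$ in $\theta$, and $\|a_j\|_{H^1}\le C$.

On $\Rg\cap\Omega$ apply Poincar\'e's inequality in each period cell. This shows that $a_j$ is within $C\ep$ in $L^2$ of its mean $\bar a_j$. Moreover $|\bar a_j|\le C$, because the angular average of $a_j$ is bounded in $H^1$ of an interval. Thus
\[
\|w-\bar a_1x-(\bar a_2+\alpha_0)x^\perp\|_{L^2(P\cap\Rg)}\le C\ep .
\]
For $\Rg=\Rg_*$, the projection coefficients on $P$ are therefore within $C\sqrt\ep$ of $\bar a_1$ and $\bar a_2+\alpha_0$. By the definition of $X$ we conclude that $|\alpha_0|\le C$, and that the common projection serves as $w_{\Rg_*}$ on both phases. The claims follow.
\end{proof}

For a bounded equivariant $F$, lemma \ref{l:ring} shows that there is a unique $w=\mathcal GF\in X$ with
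\[
\gamma\int_\I Sw\,Sw'\,dm=\int_DF\cdot w'\,dx\quad\text{for all }w'\in X .
\]
We use the following norms, where the first supremum is the essential supremum over all bonds:
\[
\tn{w}=\ep^{-1/2}\N(w)^{1/2}+\ep^{-1}\sup|\D w|,\qquad \|F\|_*=\ep\|F\|_{L^\infty}+\ep^{-1/2}\sup_{w'\in X,\ \N(w')\le1}\int_DF\cdot w'\,dx .
\]

\begin{lemma}\label{l:linear}
$\tn{\mathcal GF}+\ep^{-1/2}\|\mathcal GF\|_{L^\infty}\le C\|F\|_*$.
\end{lemma}
\begin{proof}
Let $\|F\|_*=1$ and $w=\mathcal GF$, so that $\N(w)\le C\ep$. The multiplier $G=-\F[\gamma\one_\I Sw]-F$ is equivariant and orthogonal to $X$. It is therefore a combination of the four fields $x\one_{P\cap\Rg_*}$ and $x^\perp\one_{P\cap\Rg_*}$. By \eqref{parts},
\[
\|G\|_{L^2}^2\le\gamma\,\N(w)^{1/2}\N(G)^{1/2}+\|F\|_{L^2(\Rg_*)}\|G\|_{L^2}\le C\ep^{-1/2}\|G\|_{L^2}.
\]
Hence $|G|\le C/\ep$.

Fix $\Rg=\Rg(r_0)$ and let $\tilde w=w-w_\Rg$ on $D$ and $\tilde w=0$ elsewhere. Since $Sw_\Rg=\alpha_1$, we have $|\F[\one_\I S\tilde w]|\le C/\ep$. That is,
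\[
\Big|\int_{B_1}\one_\I\frac{J}{|\xi|}\,e\otimes e\,\big(\tilde w(x+\ep\xi)-\tilde w(x)\big)\,d\xi\Big|\le C\ep .
\]
The matrix multiplying $\tilde w(x)$ is uniformly positive, because the phase of $x$ contains a ball of radius $c_0\ep$ within distance $\ep/16$ of $x$. So
\[
|\tilde w(x)|\le C\ep+C\int_{B_1}|\xi|^{-1}|\tilde w(x+\ep\xi)|\,d\xi .
\]
Substitute this inequality into itself. The convolution of $|\xi|^{-1}\one_{B_1}$ with itself is in $L^2$, so $|\tilde w(x)|\le C\ep+C\ep^{-1}\|\tilde w\|_{L^2(B(x,2\ep))}$.

If $||x|-r_0|<2\ep$, then $\Rg$ contains $c/\ep$ disjoint copies of $D\cap B(x,2\ep)$ under the symmetry group. By lemma \ref{l:ring},
\[
\|\tilde w\|_{L^2(B(x,2\ep))}\le C\sqrt\ep\,\|\tilde w\|_{L^2(\Rg)}\le C\ep^2 .
\]
Thus $|\tilde w|\le C\ep$ at such points. As $|\alpha_1|+|\alpha_2|\le C\sqrt\ep$ and $r_0$ is arbitrary, we get $|\D w|\le C\ep$ and $|w|\le C\sqrt\ep$.
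\end{proof}

\begin{lemma}\label{l:forces}
Write $[\![\tau]\!]=\sup_x\int_{B_1}|\tau|\,d\xi$.
\begin{itemize}
\item[(1)] If $\tau$ is supported on $\I$, then $\|\F[\tau]\|_*\le C[\![\tau]\!]+\ep^{-1/2}\|\tau\|_{L^2(m)}$.
\item[(2)] If $\tau$ is supported on cross bonds, then $\|\F[\tau]\|_*\le C[\![\tau]\!]$.
\item[(3)] The force $F_0=b^\ep+\F[\gamma\kappa]$, with the stress $\gamma\kappa$ on all bonds, satisfies $\|F_0\|_*\le C$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{parts}. For the other parts, suppose that $F$ is supported in one ring $\Rg$ and that
\[
|F|\le1/\ep,\qquad \int F\cdot x^\perp=0,\qquad \Big|\int F\cdot x\Big|\le\ep .
\]
Writing $w'=(w'-w'_\Rg)+w'_\Rg$ and using lemma \ref{l:ring} gives $\|F\|_*\le C$.

In (2) this applies, after normalization, with $\Rg=\Rg_*$. Indeed $S(x^\perp)=0$, $S(x)=1$ and $\int|\tau|\,dm\le C\ep[\![\tau]\!]$.

In (3) the force is radial, bounded by $C/\ep$, and supported within $\ep$ of $\partial D$. Let $\zeta$ be smooth and radial, equal to one near one boundary circle and to zero near the other. Then
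\[
\int_DF_0\cdot\zeta x=\int_Db^\ep\cdot\zeta x-\gamma\kappa\int S(\zeta x)\,dm=\int_{\partial D}g\,\nu\cdot\zeta x-\int_Dg\operatorname{div}(\zeta x)+O(\ep)=O(\ep).
\]
So the observation applies to each of the two boundary layers.
\end{proof}

\subsection{The corrector}

Let the slip and the opening $(\omega,\eta)$ range over a compact subset of $(0,\infty)\times\R$. We look for an equilibrium of the form
\begin{equation}\label{ansatz}
u=\kappa x+(\omega x^\perp+\sqrt\ep\,\eta x)\one_A+w,\qquad w\in X .
\end{equation}
Put $\sigma=\sigma^\ep(u)$ and $\Res(w')=\int\sigma\,Sw'\,dm-\int_Db^\ep\cdot w'\,dx$.

\begin{lemma}\label{l:corrector}
For small $\ep$ there is $w\in X$, depending continuously on $(\omega,\eta)$, such that $\Res=0$ on $X$ and $\tn w+\ep^{-1/2}\|w\|_{L^\infty}\le C$.
\end{lemma}
\begin{proof}
We need a fixed point of $w\mapsto\mathcal G\mathcal K(w)$, where $\mathcal K(w)=b^\ep+\F[\sigma-\gamma\one_\I Sw]$. We work in the complete metric space $\{w\in X:\tn w\le M\}$, with $M\sqrt\ep\le1$.

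On a cross bond $x^\perp\cdot e=y^\perp\cdot e$, so $|\D u|\ge\omega|x^\perp\cdot e|-C\sqrt\ep$. Hence $\sigma$ vanishes on all cross bonds outside the wedge
\begin{equation}\label{wedge}
|x^\perp\cdot e|\le C\sqrt\ep .
\end{equation}
Since $|\sigma|\le C/\lambda$, this gives $[\![\sigma\one_{\I^c}]\!]\le C$. For $w=0$ we have $|\sigma-\gamma\kappa|\le C\sqrt\ep$ on $\I$. Writing $\mathcal K(0)=F_0+\F[\sigma-\gamma\kappa]$, we obtain from lemma \ref{l:forces} that $\|\mathcal K(0)\|_*\le C$, with $C$ independent of $M$.

Now take $w_1,w_2$ in the ball, and let $v=w_1-w_2$. On cross bonds the two stresses differ by at most $C|Sv|\le C\tn v/|\xi|$, and only in the wedge \eqref{wedge}. By lemma \ref{l:forces}(2), this contributes at most $C\sqrt\ep\,\tn v$ to $\|\mathcal K(w_1)-\mathcal K(w_2)\|_*$.

On $\I$ we have $\lambda^2|Su|^2\le C_M\ep/|\xi|$ throughout the ball. By \eqref{psi}, the difference $\tau$ of the two values of $\sigma-\gamma Sw$ satisfies
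\[
|\tau|\le C_M\min\{1,\ep/|\xi|\}\,|Sv| .
\]
Thus $[\![\tau]\!]\le C_M\sqrt\ep\,\tn v$. Split the bonds at $|\xi|=\sqrt\ep$ and use the last claim of lemma \ref{l:korn} for the short ones. This gives $\|\tau\|_{L^2(m)}\le C_M\ep^{1/4}\N(v)^{1/2}$.

By lemmas \ref{l:linear} and \ref{l:forces}, the map $\mathcal G\mathcal K$ has Lipschitz constant $C_M\ep^{1/4}$ on the ball. Choose $M$ larger than twice the bound on $\tn{\mathcal G\mathcal K(0)}$, and then take $\ep$ small. The map is a contraction of the ball, uniformly in $(\omega,\eta)$. For fixed $\ep$ it is continuous in $(\omega,\eta)$, and so is its fixed point. The $L^\infty$ bound comes from lemma \ref{l:linear}.
\end{proof}

For this $w$ the field \eqref{ansatz} is uniformly bounded and satisfies \eqref{strong}. The cross bonds occupy a set of measure $O(\ep)$ and $\Psi$ is bounded, so $PD^\ep(u)\le C$ as well.

\subsection{The reduced equations}

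The force $\F[\sigma]+b^\ep$ is equivariant, and $\Res(x^\perp)=0$. Therefore $u$ is an equilibrium as soon as
\[
\Theta^\ep(\omega,\eta):=\big(\Res(x\one_A),\ \ep^{-1/2}\Res(x^\perp\one_A)\big)=0 .
\]
We compute the limit of this continuous map.

The bonds of $\I$ and the load contribute only to the first component. By \eqref{strong} and \eqref{psi}, $\sigma-\gamma\kappa\to0$ in $L^2(m)$ on $\I$. Their contribution therefore tends to
\begin{equation}\label{bulk}
\int_{1/2<|x|<1}2g\,dx-\int_{|x|=1/2}g\,\nu\cdot x=2\pi g .
\end{equation}

The cross bonds contribute twice the integral over $x\in A$, $y\notin A$. With $\hat x=x/|x|$, write
\[
\xi=z\hat x+\sqrt\ep\,sz\,\hat x^\perp,\qquad d\xi\,dx=\ep^{3/2}r|z|\,ds\,dz\,dZ\,d\theta .
\]
By \eqref{wedge}, the variables $s$, $z$ and $Z$ are bounded where $\sigma\ne0$. There $|\xi|=|z|(1+O(\ep))$ and
\[
Z(y)=Z+z+O(\ep),\qquad Y(y)=Y+(s-\beta)z+O(\ep),
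\]
with errors independent of $\theta$. Since $|\D w|\le C\ep$, we also have
\begin{gather*}
\lambda\sigma=-\sgn(z)\,\Psi'\Big(\frac{\omega s+\eta}{\sqrt{|z|}}\Big)+O\big(\sqrt{\ep/|z|}\big),\\
S(x\one_A)=-\frac{1+O(\ep)}{\ep z},\qquad S(x^\perp\one_A)=\sqrt\ep\,s\,S(x\one_A).
\end{gather*}

Average $\one_A(x)\one_{D\setminus A}(y)$ over $\theta$ and integrate in $Z$. The result converges boundedly to $k(z,(s-\beta)z)$, where
\[
k(z,\zeta)=k_0(z)+(2\ell-|z|)_+\frac{\dist(\zeta,L\mathbb Z)}{L}.
\]
The second term counts the pairs with both ends in the comb. The bounded function $k_0$ counts the other pairs and does not depend on $L$ or $\beta$. Finally $J(|\xi|)\to J(|z|)$ in $L^1(ds\,dz)$ on bounded sets. We conclude that $\Theta^\ep\to\Theta=(2\pi g+I_0,\,I_1)$, uniformly in $(\omega,\eta)$, where
\[
I_j=4\iint s^j\,\Psi'\Big(\frac{\omega s+\eta}{\sqrt{|z|}}\Big)\,|z|^{1/2}J(|z|)\,k\big(z,(s-\beta)z\big)\,ds\,dz .
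\]

These integrals can be evaluated on an open set of parameters. Put $s_*=-\eta/\omega$ and $\varsigma=-\sgn g$, and suppose that
\begin{equation}\label{window}
|s_*-\beta-\varsigma L/4|+r^+/\omega<L/4 .
\end{equation}
On the support of the integrand we then have $0<\varsigma(s-\beta)<L/2$. Consequently $\dist((s-\beta)z,L\mathbb Z)=\varsigma(s-\beta)|z|$, which is affine in $s$. Substitute $s=s_*+t\sqrt{|z|}/\omega$. Since $\Psi'$ is odd, only the terms linear in $t$ remain:
\[
I_0=\frac{\varsigma c_1}{L\omega^2},\qquad I_1=\frac1{\omega^2}\Big(c_2+\frac{\varsigma c_1}{L}(2s_*-\beta)\Big).
\]
Here, with $m_1=\int t\,\Psi'(t)\,dt>0$,
\[
c_1=4m_1\int|z|^{5/2}(2\ell-|z|)_+J(|z|)\,dz>0,\qquad c_2=4m_1\int|z|^{3/2}k_0(z)J(|z|)\,dz .
\]

\begin{proof}[Proof of theorem \ref{t:counter}]
Let $c_*=c_1/(8\pi r^+)$ and choose
\begin{equation}\label{choice}
L=\frac{c_1}{2\pi|g|\omega_0^2},\qquad \beta=-\varsigma L\Big(\frac{c_2}{c_1}+\frac12\Big),\qquad \eta_0=\varsigma L\omega_0\Big(\frac{c_2}{c_1}+\frac14\Big).
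\end{equation}
At $(\omega_0,\eta_0)$ we have $s_*-\beta=\varsigma L/4$, so \eqref{window} is the assumption $|g|\omega_0<c_*$. The formulas above give $\Theta(\omega_0,\eta_0)=0$. The Jacobian there is invertible, since $\partial_\eta I_0=0$, $\partial_\omega I_0\ne0$ and $\partial_\eta I_1\ne0$. By Brouwer degree, $\Theta^\ep$ has zeros $(\omega_\ep,\eta_\ep)\to(\omega_0,\eta_0)$.

The corresponding fields \eqref{ansatz} are exact equilibria. Their bounds and their convergence follow from lemma \ref{l:corrector}. The bound on $F^n$ stated after the theorem follows from $[\![\sigma]\!]\le C$.

If $u^0\in\mathcal V$ for a growing crack $\Gamma_t$, then $\Gamma_t$ contains the unit circle for every $t>0$. So $\varphi=\psi(t)\,x\,\one_{\{|x|<1\}}$ is a test field for every $\psi\in C_c^\infty(0,T)$. By \eqref{bulk}, $\Lambda(\varphi)=2\pi g\int\psi\,dt$, which is not always zero.
\end{proof}

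\section{Conclusions}\label{s:conclusions}

The limit of the double well model has traction free crack faces in two situations:
\begin{itemize}
\item on a general growing closed crack satisfying (a) or (b), when softening away from the crack is negligible and the net force of the cut bonds tends to zero;
\item on the jump set within a Lipschitz surface, when the strain on either side is bounded in $L^2$ and energy does not concentrate on the surface.
\end{itemize}
The first is the result conjectured in \cite{LJ}, read as an extension of their theorem under a crack structure hypothesis. The version with no hypothesis is false for solutions of bounded energy. Structure finer than the horizon can leave the displacement jump intact and still change the boundary condition on the crack.

Two questions remain open. The equilibria of theorem \ref{t:counter} depend on $\ep$, and so do their initial displacements. We do not know whether a crack that transmits traction can develop from initial data independent of $\ep$. Also, like \cite{LJ}, we have not derived the hypotheses of theorems \ref{t:closed} and \ref{t:open} for a running crack from its initial data and loads.

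\end{document}
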